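\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\PD}{\mathrm{DP}}
\newcommand{\Kbar}{\bar{K}}
\newcommand{\okbar}{\mathcal{O}_{\bar{K}}}
\newcommand{\okey}{\mathcal{O}_K}
\newcommand{\oel}{\mathcal{O}_L}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\SGm}{\mathfrak{M}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\up}{\underline{p}}
\newcommand{\bZ}{\mathbb{Z}}
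\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}

\begin{document}

\title{Lower ramification subgroups via Larson orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cG$ be a finite flat commutative group scheme of $p$-power order over a complete discrete valuation ring of mixed characteristic $(0,p)$ with perfect residue field. Hattori expressed the ramification subgroups of $\cG$ through its Breuil-Kisin module, using crystalline Dieudonn\'e theory over Artinian bases. We deduce his theorem, for every $p$, from the formal properties of the Breuil-Kisin classification and its compatibility with base extension. The proof also shows that the ideal in his description, defined by a divided power envelope, may be replaced by a principal ideal. We add a short proof of his theorem that canonical subgroups are lower ramification subgroups.
\end{abstract}

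\maketitle

\section{Introduction}\label{intro}

Fix a prime $p$ and a complete discrete valuation field $K$ of characteristic zero whose residue field $k$ is perfect of characteristic $p$. Write $\okey$ for its valuation ring, $e$ for its absolute ramification index, and $v_p$ for the valuation of an algebraic closure $\Kbar$ with $v_p(p)=1$. The ring $R=\varprojlim_{x\mapsto x^p}\okbar/p\okbar$ is a complete valuation ring with algebraically closed fraction field. Compatible $p$-power roots of a uniformizer $\pi$ of $K$ give an extension $K_\infty/K$ and an element $\upi\in R$, and we scale the valuation of $R$ so that $v_R(\upi)=1/e$. We embed $\SG=W(k)[[u]]$ in $W(R)$ by $u\mapsto[\upi]$; it is stable under the Frobenius $\varphi$. We also choose a homomorphism $i\mapsto\up^i$ from $\bQ$ to $\Frac(R)^\times$ with $v_R(\up^i)=i$.

All finite flat group schemes below are commutative and of $p$-power order. For such a group $\cG$ over $\okey$ and a rational number $i\geq 0$, the lower ramification subgroup is
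\[
\cG_i(\okbar)=\Ker\bigl(\cG(\okbar)\to\cG(\okbar/\lambda\okbar)\bigr),\qquad v_p(\lambda)=i.
\]
For $j>0$, present $\cG$ by equations $f_1,\ldots,f_s$ in an affine space. The upper ramification subgroup $\cG^j(\okbar)$ consists of the points of $\cG$ in the geometric connected component of the identity of the affinoid $\{v_p(f_1),\ldots,v_p(f_s)\geq j\}$ in the unit polydisc (\cite[Section 2]{AM}). With $R$ and $v_R$ in place of $\okbar$ and $v_p$, both definitions apply to generically \'etale groups over $k[[u]]$.

The Breuil-Kisin classification attaches to $\cG$ a $\varphi$-module $\SGm^*(\cG)$ over $\SG$ and, when $p^n$ kills $\cG$, an isomorphism
\[
\varepsilon_\cG:\cG(\okbar)\to\Hom_{\SG,\varphi}(\SGm^*(\cG),W_n(R))
\]
which is equivariant for the absolute Galois group $G_{K_\infty}$. For $n=1$, the target is the group of $R$-valued points of a finite flat group scheme $\cH(\SGm^*(\cG))$ over $k[[u]]$. Our aim is a simpler proof of the following theorem of Hattori.

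\begin{thm}[{\cite[Theorem 1.1]{Ha}}]\label{ramcorr}
Suppose that $p$ kills $\cG$, and put $\cH=\cH(\SGm^*(\cG))$. For all rational numbers $i,j>0$, the map $\varepsilon_\cG$ restricts to isomorphisms of $G_{K_\infty}$-modules
\[
\cG_i(\okbar)\simeq\cH_i(R),\qquad \cG^j(\okbar)\simeq\cH^j(R).
\]
\end{thm}

Hattori derives this from a theorem on groups of any exponent, which we also prove. For $0<i\leq 1$, let $W_n^\PD(R)_i$ be the divided power envelope of $W_n(R)$ along $(p,[\up^i])$, compatible with the divided powers of $p$. This ideal is the kernel of the natural surjection onto $\okbar/\lambda\okbar$, where $v_p(\lambda)=i$. Set
\[
I_{n,i}=\{r\in W_n(R)\mid \varphi(r)=0\text{ in }W_n^\PD(R)_i\}.
\]

\begin{thm}\label{main}
Suppose that $p^n$ kills $\cG$, and put $\SGm=\SGm^*(\cG)$. For every rational number $i>0$, the map $\varepsilon_\cG$ restricts to an isomorphism
\[
\cG_i(\okbar)\simeq\Hom_{\SG,\varphi}(\SGm,[\up^i]W_n(R)).
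\]
If $i\leq 1$, the right-hand side is equal to $\Hom_{\SG,\varphi}(\SGm,I_{n,i})$.
\end{thm}

The description by $I_{n,i}$ is \cite[Theorem 3.2]{Ha}. Its main application there is the next result, for which we give a proof without Kisin modules. Here $k$ need not be perfect.

\begin{thm}[{\cite[Theorem 1.2]{Ha}}]\label{canlow}
Let $\cG$ be a truncated Barsotti-Tate group over $\okey$ of level $n$, whose dimension $d$ and height $h$ satisfy $0<d<h$. If its Hodge height $w$ is less than $(p-1)/p^n$, then its canonical subgroup $\cC_n$ of level $n$ is equal to both $\cG_{i_n}$ and $\cG_{i'_n}$, where
\[
i_n=\frac{1}{p^{n-1}(p-1)}-\frac{w}{p-1},\qquad i'_n=\frac{1}{p^n(p-1)}.
\]
\end{thm}

Theorem \ref{ramcorr} was first proved for $p\geq3$ in \cite{Ha_ramcorr}, from Breuil's equations for $\cG$. The proof of Theorems \ref{ramcorr} and \ref{main} in \cite{Ha} passes to Breuil modules and matches $\varepsilon_\cG$ with Faltings's period map. It then applies the faithfulness of the crystalline Dieudonn\'e functor over Artinian quotients of $\okey$ (\cite{deJM}) and evaluates crystals on a final object of a crystalline site. For the upper subgroups, it also needs the compatibility of the classification with Cartier duality, and a duality theorem for ramification subgroups in each characteristic.

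None of these steps occurs here. We attach to a point $g$ the $W(R)$-module $J(g)$ generated by the values of $\varepsilon_\cG(g)$. There is a universal point killed by $p^n$ in the $i$-th lower ramification subgroup, given by the Hopf algebra generated by $(T-1)/\lambda$ with $T^{p^n}=1$. So only the module $J_{n,i}$ of this one point has to be found. Its graded pieces come from groups of order $p$. The main observation (Proposition \ref{J}) is that the extensions between these pieces are forced by the fact that $J_{n,i}$ decreases with $i$. The upper subgroups are then detected on quotients of order $p$.

Of the classification we use only that it is an exact anti-equivalence which computes points and is compatible with finite extensions of $K$. The last property is a theorem of Liu \cite{Liu} on Galois lattices, which was not used in \cite{Ha}; see Remark \ref{LiuRmk}.

Several ingredients have earlier sources. The Hopf algebras above are among the orders of Larson \cite{La}. The dictionary between cyclic group schemes and lattices, of which Lemma \ref{dict} is a form, is developed by M\'ezard, Romagny and Tossici \cite[Section 2.3]{MRT}, after Caruso \cite[Appendix A]{To}. The closest earlier argument that we know is in \cite[proof of Lemma 3.3]{Ha_Z}, where Hattori treats lower ramification for unipotent groups killed by $p$, with all points rational, by passing to subgroups of order $p$.

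\section{The Breuil-Kisin classification}\label{BK}

This section states the two theorems on which the proof of Theorem \ref{main} rests, and draws some formal consequences. Let $E(u)$ be the minimal polynomial of $\pi$ over $W(k)$, so that $E(u)\in u^e+p\SG^\times$. A Kisin module is a finitely generated $\SG$-module $\SGm$ with a semilinear map $\varphi:\SGm\to\SGm$ such that $E(u)\SGm\subseteq\SG\varphi(\SGm)$. We call it a torsion Kisin module if it is killed by a power of $p$ and has no $u$-torsion.

Put $Q=W(R)[1/p]/W(R)$. Each $y\in Q$ is uniquely a finite sum
\[
y=\sum_{m\geq1}p^{-m}[y_m],\qquad y_m\in R,
\]
and $y\in[\up^i]Q$ if and only if $v_R(y_m)\geq i$ for all $m$. We identify $W_n(R)$ with $Q[p^n]$ by $r\mapsto p^{-n}r$. In particular, $R=Q[p]$.

The classification is due to Kisin \cite{Ki} for $p\geq3$, and to Kim, Lau and Liu for $p=2$. Like \cite{Ha}, we use Kim's version.

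\begin{thm}[{\cite[Theorem 4.1, Corollary 4.3]{Kim}}]\label{class}
\leavevmode
\begin{enumerate}
\item Kisin's functor, applied to Tate modules, gives an anti-equivalence $\SGm^*$ from Barsotti-Tate groups over $\okey$ to $\SG$-free Kisin modules, with a natural $G_{K_\infty}$-isomorphism
\[
\varepsilon_\Gamma:T_p(\Gamma)\to\Hom_{\SG,\varphi}(\SGm^*(\Gamma),W(R)).
\]
\item There is an exact anti-equivalence $\SGm^*$ from finite flat group schemes over $\okey$ to torsion Kisin modules, with a natural $G_{K_\infty}$-isomorphism
\[
\varepsilon_\cG:\cG(\okbar)\to\Hom_{\SG,\varphi}(\SGm^*(\cG),Q).
\]
It is defined by writing $\cG$ as the kernel of any isogeny $\Gamma_1\to\Gamma_2$ of Barsotti-Tate groups. Then $\SGm^*(\cG)=\SGm^*(\Gamma_1)/\SGm^*(\Gamma_2)$, and if $t\in T_p(\Gamma_2)\subseteq T_p(\Gamma_1)[1/p]$ lifts $g\in\cG(\okbar)$, the map $\varepsilon_\cG(g)$ is induced by $\varepsilon_{\Gamma_1}(t):\SGm^*(\Gamma_1)\to W(R)[1/p]$.
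\end{enumerate}
\end{thm}

For a finite extension $L/K$ in $\Kbar$, with any choice of a uniformizer and its roots, we have in the same way a subring $\SG_L\subseteq W(R)$ and a functor $\SGm_L^*$.

\begin{thm}[{\cite[Theorems 2.1.1 and 3.2.1]{Liu}}]\label{LiuBC}
For a Barsotti-Tate group $\Gamma$ over $\okey$, the evaluation map
\[
W(R)\otimes_\SG\SGm^*(\Gamma)\to\Hom_{\bZ_p}(T_p(\Gamma),W(R))
\]
is injective. Its image $N(\Gamma)$ is also the image of $W(R)\otimes_{\SG_L}\SGm_L^*(\Gamma_{\oel})$.
\end{thm}

\begin{rmk}\label{LiuRmk}
Liu states this after twisting by the automorphism $\varphi$ of $W(R)$, for lattices in semi-stable representations. His proof compares both modules with the filtered $(\varphi,N)$-module of the representation and then applies a divisibility lemma in $W(R)$. It involves neither group schemes nor ramification subgroups.
\end{rmk}

From now on, $\varepsilon_\cG(g)$ also denotes the linear extension $W(R)\otimes_\SG\SGm^*(\cG)\to Q$.

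\begin{lem}\label{BC}
For a finite flat group scheme $\cG$ over $\okey$, there is an isomorphism of $\varphi$-modules over $W(R)$
\[
W(R)\otimes_\SG\SGm^*(\cG)\simeq W(R)\otimes_{\SG_L}\SGm_L^*(\cG_{\oel})
\]
which identifies $\varepsilon_\cG(g)$ with $\varepsilon_{\cG_{\oel}}(g)$ for every $g\in\cG(\okbar)$.
\end{lem}
\begin{proof}
Take $\Gamma_1$, $\Gamma_2$ and $t$ as in Theorem \ref{class}. By Theorem \ref{LiuBC}, both modules are the cokernel of the restriction map $N(\Gamma_2)\to N(\Gamma_1)$, and both maps are induced by evaluation at $t$.
\end{proof}

For $g\in\cG(\okbar)$, define
\[
J(g)=\varepsilon_\cG(g)\bigl(W(R)\otimes_\SG\SGm^*(\cG)\bigr)\subseteq Q.
\]
By Lemma \ref{BC}, this finitely generated $W(R)$-module is unchanged by finite extensions of $K$. We have $J(pg)=pJ(g)$, and the definition of a Kisin module gives
\begin{equation}\label{height}
E(u)J(g)\subseteq\varphi(J(g)).
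\end{equation}
If $g$ has order $p$, then $J(g)$ is a non-zero principal ideal $yR$ of $R=Q[p]$, and (\ref{height}) says that $1+v_R(y)\geq pv_R(y)$. Thus in this case
\begin{equation}\label{orderp}
J(g)=yR,\qquad v_R(y)\leq 1/(p-1).
\end{equation}

By the local criterion for flatness, a homomorphism of flat $\bZ/p^n\bZ$-algebras is flat if it is flat modulo $p$. In particular, the local homomorphism $\SG/p^n\SG\to W_n(R)$ is faithfully flat.

\begin{lem}\label{dict}
Let $\cF$ and $\cG$ be finite flat group schemes over $\okey$, and let $h\in\cF(\okbar)$.
\begin{enumerate}
\item For a homomorphism $\alpha:\cF\to\cG$, we have $J(\alpha(h))\subseteq J(h)$, with equality if $\alpha$ is a closed immersion.
\item Suppose that $h\neq0$ generates $\cF(\okbar)$, and let $\bar h$ be its image in the quotient of $\cF$ of order $p$. Then $J(h)\cap Q[p]=J(\bar h)$.
\item Suppose that $h\in\cF(\okey)$ generates $\cF(\okbar)$ and has order $p^n$. If $g\in\cG(\okey)$ is killed by $p^n$ and $J(g)\subseteq J(h)$, then some homomorphism $\cF\to\cG$ sends $h$ to $g$.
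\end{enumerate}
\end{lem}
\begin{proof}
(1) This follows from the naturality of $\varepsilon$ and the exactness of $\SGm^*$.

(2) Write $M(\cF)=W(R)\otimes_\SG\SGm^*(\cF)$. We show by induction on the order that (2) holds and that $\varepsilon_\cF(h):M(\cF)\to Q$ is injective. If the order is $p$, then $\SGm^*(\cF)$ is free of rank one over $k[[u]]$, and $\varepsilon_\cF(h)$ is a non-zero linear map $R\to R$, hence injective. In general, let $\cF'$ be the schematic closure of the subgroup generated by $ph$. The following diagram commutes and has exact rows:
\[
\begin{CD}
@. M(\cF/\cF') @>>> M(\cF) @>>> M(\cF')\\
@. @VV{\varepsilon(\bar h)}V @VV{\varepsilon(h)}V @VV{\varepsilon(ph)}V\\
0 @>>> Q[p] @>>> Q @>{p}>> Q.
\end{CD}
\]
The outer vertical arrows are injective by induction. Hence an element of $M(\cF)$ with image in $Q[p]$ comes from $M(\cF/\cF')$, and both claims follow.

(3) Let $\tilde\cF\subseteq\cF\times\cG$ be the schematic closure of the subgroup generated by $\tilde h=(h,g)$. By (1), we have $J(\tilde h)=J(h)+J(g)=J(h)$. The injectivity just proved identifies the map $M(\cF)\to M(\tilde\cF)$ induced by the first projection with the inclusion $J(h)\subseteq J(\tilde h)$, so this map is bijective. By faithful flatness and Theorem \ref{class}, the projection $\tilde\cF\to\cF$ is an isomorphism. Compose its inverse with the second projection.
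\end{proof}

\section{Lower ramification subgroups}\label{Low}

We now prove Theorem \ref{main} and deduce Theorem \ref{ramcorr}. By Cartier duality, a point $g\in\cG(\oel)$ is the same as a character of the dual group, that is, a group-like element $\chi_g$ of the affine algebra of $\cG^\vee_{\oel}$. This correspondence commutes with base change. Hence, for $\lambda\in\oel$ of valuation $i$,
\begin{equation}\label{char}
g\in\cG_i(\okbar)\iff\chi_g\equiv1\bmod\lambda.
\end{equation}
Let $c_n=1/(p^{n-1}(p-1))$, the valuation of $\zeta-1$ for a primitive $p^n$-th root of unity $\zeta$. If $i\leq c_1$, then the monic polynomial
\[
P(X)=\lambda^{-p}\bigl((1+\lambda X)^p-1\bigr)
\]
has coefficients in $\oel$. The first lemma is valid for any residue field; compare \cite[Lemmas 3.1 and 4.3]{Ha}.

\begin{lem}\label{bound}
If $g\in\cG_i(\okbar)$ has order $p^n>1$, then $i\leq c_n$ and $pg\in\cG_{pi}(\okbar)$.
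\end{lem}
\begin{proof}
Choose $L$ large enough for (\ref{char}) to apply, and write $\chi_g=1+\lambda f$. Some value of $\chi_g$ is a primitive $p^n$-th root of unity, so $i\leq c_n$. Moreover, $\chi_{pg}=\chi_g^p=1+\lambda^pP(f)$.
\end{proof}

Let $n\geq1$, and let $i$ be a rational number with $0\leq i\leq c_n$. Choose $L$ containing an element $\lambda$ of valuation $i$, and consider the Larson order
\[
B_{n,i}=\oel[X]\subseteq L[T]/(T^{p^n}-1),\qquad X=(T-1)/\lambda.
\]
The values of $X$ at the $p^n$-th roots of unity are integral, so $B_{n,i}$ is free over $\oel$ with basis $1,X,\ldots,X^{p^n-1}$. It is a Hopf algebra: the comultiplication $T\mapsto T\otimes T$ sends $X$ to $X\otimes1+1\otimes X+\lambda X\otimes X$, and the antipode sends $X$ to $-T^{p^n-1}X$. Let $\cL_{n,i}$ be the Cartier dual of $\Spec(B_{n,i})$. The group-like element $T$ is a point $h_{n,i}\in\cL_{n,i}(\oel)$ of order $p^n$ which generates $\cL_{n,i}(\okbar)$. The construction commutes with enlarging $L$, so
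\[
J_{n,i}=J(h_{n,i})
\]
depends only on $n$ and $i$.

\begin{lem}\label{univ}
Let $i$ and $i'$ be rational numbers in $[0,c_n]$.
\begin{enumerate}
\item A point $g\in\cG(\okbar)$ killed by $p^n$ lies in $\cG_i(\okbar)$ if and only if $J(g)\subseteq J_{n,i}$.
\item We have $J_{n,i'}\subseteq J_{n,i}$ if and only if $i\leq i'$.
\item For $n\geq2$, we have $pJ_{n,i}=J_{n-1,pi}$ and $J_{n,i}\cap Q[p]=J_{1,i}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Enlarge $L$ so that $g\in\cG(\oel)$. The congruence in (\ref{char}) says that the map of Hopf algebras over $L$ given by $T\mapsto\chi_g$ carries $B_{n,i}$ into the affine algebra of $\cG^\vee_{\oel}$. Dually, it says that some homomorphism $\cL_{n,i}\to\cG_{\oel}$ sends $h_{n,i}$ to $g$. Now apply Lemma \ref{dict} (1) and (3) over $L$.

(2) Apply (1) to $g=h_{n,i'}$. The basis of $B_{n,i'}$ given above shows that $\lambda$ divides $T-1$ in $B_{n,i'}$ exactly when $i\leq i'$.

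(3) The map $T\mapsto T^p$ identifies $B_{n-1,pi}$ with the subalgebra $\oel[P(X)]$ of $B_{n,i}$. Since $P$ is monic of degree $p$, the algebra $B_{n,i}$ is free over this subalgebra with basis $1,X,\ldots,X^{p-1}$, and $B_{n,i}/(P(X))=B_{1,i}$. Dualizing, we get an exact sequence
\[
0\to\cL_{n-1,pi}\to\cL_{n,i}\to\cL_{1,i}\to0
\]
in which $h_{n-1,pi}\mapsto ph_{n,i}$ and $h_{n,i}\mapsto h_{1,i}$. Apply Lemma \ref{dict} (1) and (2).
\end{proof}

\begin{prop}\label{J}
The $W(R)$-module $J_{n,i}$ is generated by the elements
\[
p^{-m}[\up^{p^{m-1}i}]\qquad(1\leq m\leq n).
\]
\end{prop}
\begin{proof}
Suppose first that $n=1$. After enlarging $K$, we may assume that $i$ belongs to the finite set $\Sigma=e^{-1}\bZ\cap[0,c_1]$. For $t\in\Sigma$, the group $\cL_{1,t}$ and its point $h_{1,t}$ are defined over $\okey$. Then $J_{1,t}=y_tR$, where $y_t$ is the value of $\varepsilon(h_{1,t})$ on a basis element of $\SGm^*(\cL_{1,t})$. Compatibility with $\varphi$ gives $y_t^{p-1}\in k[[u]]$, so $y_t$ is separable over $k((u))$. It is also fixed by $G_{K_\infty}$, which is the absolute Galois group of $k((u))$ (\cite{Wi}). Hence $y_t\in k[[u]]$, and $v_R(y_t)\in\Sigma$ by (\ref{orderp}). By Lemma \ref{univ} (2), the map $t\mapsto v_R(y_t)$ is strictly increasing. A strictly increasing map from $\Sigma$ to itself is the identity, so $J_{1,i}=\up^iR$.

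Now let $n\geq2$ and assume the result for $n-1$. It suffices to show that the listed elements lie in $J_{n,i}$. Indeed, by Lemma \ref{univ} (3), the element with $m=1$ generates $J_{n,i}\cap Q[p]$, and the others, multiplied by $p$, generate $pJ_{n,i}$.

Fix $m$ with $2\leq m\leq n$. For each rational number $t\in[0,i]$, put $x_t=p^{-m}[\up^{p^{m-1}t}]$. Since $px_t\in J_{n-1,pt}=pJ_{n,t}$, we can choose $z_t\in Q[p]=R$ with
\[
x_t+z_t\in J_{n,t}.
\]
Let $0\leq t\leq t+\delta\leq i$ and $b=\up^{p^{m-1}\delta}$, so that $x_{t+\delta}=[b]x_t$. As $J_{n,t+\delta}\subseteq J_{n,t}$, we obtain
\[
z_{t+\delta}-bz_t=(x_{t+\delta}+z_{t+\delta})-[b](x_t+z_t)\in J_{n,t}\cap Q[p]=\up^tR.
\]
Since $v_R(b)\geq\delta$, it follows that
\[
v_R(z_{t+\delta})\geq\min\{t,\ v_R(z_t)+\delta\}.
\]
Take $\delta=i/N$ for a positive integer $N$. Starting from $v_R(z_0)\geq0$, this inequality gives $v_R(z_t)\geq t-\delta$ successively for $t=0,\delta,2\delta,\ldots,i$. The element $z_i$ does not depend on $N$, so $v_R(z_i)\geq i$. Therefore $z_i\in J_{n,i}$, and hence $x_i\in J_{n,i}$.
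\end{proof}

Divided powers are needed only to compare with Hattori's ideal. The second inclusion below is part of \cite[Proposition 3.4]{Ha}. We prove it with truncated divided powers, which appear for $n=1$ in \cite[proof of Lemma 3.2]{Ha_Z}.

\begin{lem}\label{I}
Let $0<i\leq1$ and $x=[\up^i]$. In $W_n(R)$ we have
\[
(p^{n-m}x^{p^{m-1}}\mid1\leq m\leq n)\subseteq I_{n,i}\subseteq(x).
\]
\end{lem}
\begin{proof}
In $W_n^\PD(R)_i$, with divided powers $\gamma_l$, we have
\[
\varphi(p^{n-m}x^{p^{m-1}})=p^{n-m}(p^m)!\,\gamma_{p^m}(x)=0.
\]
This is the first inclusion.

The ring $A=(\bZ/p^n\bZ)[Y]/(Y^p)$ is the quotient of the divided power polynomial ring $(\bZ/p^n\bZ)\langle Y\rangle$ by the divided power ideal spanned by the $\gamma_l(Y)$ with $l\geq p$. So the ideal $(p,Y)$ of $A$ has divided powers compatible with those of $p$. The map $(\bZ/p^n\bZ)[Y]\to W_n(R)$ sending $Y$ to $x$ is flat, since it is flat modulo $p$. Thus $W_n(R)/(x^p)$ is flat over $A$, and the divided powers extend to its ideal $(p,x)$ (\cite[Corollary 3.22]{BO}). The universal property of the envelope now gives a map of $W_n(R)$-algebras $W_n^\PD(R)_i\to W_n(R)/(x^p)$. Hence $r\in I_{n,i}$ implies $\varphi(r)\in(x^p)=(\varphi(x))$, and so $r\in(x)$ because $\varphi$ is bijective.
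\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g\in\cG(\okbar)$ have order $p^s$ with $1\leq s\leq n$. We show that the following are equivalent:
\begin{enumerate}
\item[(a)] $g\in\cG_i(\okbar)$;
\item[(b)] $i\leq c_s$ and $J(g)\subseteq J_{s,i}$;
\item[(c)] $J(g)\subseteq[\up^i]Q$.
\end{enumerate}
Lemmas \ref{bound} and \ref{univ} (1) give the equivalence of (a) and (b). Proposition \ref{J} shows that (b) implies (c).

For the remaining implication, let $g'$ be any non-zero point such that $J(g')\subseteq[\up^t]Q$. Applying (\ref{orderp}) to a multiple of $g'$ of order $p$, we find $t\leq c_1$, that is, $1+t\geq pt$. Since $E(u)\in u^e+p\SG^\times$, the inclusion (\ref{height}) yields
\[
J(pg')=pJ(g')\subseteq\varphi(J(g'))+u^eJ(g')\subseteq[\up^{pt}]Q.
\]
Thus (c) implies
\[
J(p^{m-1}g)\subseteq[\up^{p^{m-1}i}]Q\qquad(1\leq m\leq s).
\]
The case $m=s$ and (\ref{orderp}) give $i\leq c_s$. If $y=\sum_{m=1}^sp^{-m}[y_m]$ is in $J(g)$, then $[y_m]$ is the coefficient of $p^{-1}$ in $p^{m-1}y$, so $v_R(y_m)\geq p^{m-1}i$. By Proposition \ref{J} we get $y\in J_{s,i}$, which proves (b).

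The equivalence of (a) and (c) is the first assertion of the theorem. Let $i\leq1$ and regard $J(g)$ as an ideal of $W_n(R)=Q[p^n]$. By Proposition \ref{J} and Lemma \ref{I}, the condition $J(g)\subseteq I_{n,i}$ follows from (b) and implies (c). This gives the second assertion.
\end{proof}

To treat upper ramification subgroups, we use one of their basic properties: a flat surjection of finite flat generically \'etale group schemes induces a surjection on the points of the $j$-th upper ramification subgroups. This holds in both characteristics (\cite[2.3.2]{AM}; see also \cite[Proposition 1.3]{Ti}).

\begin{proof}[Proof of Theorem \ref{ramcorr}]
Put $\SGm=\SGm^*(\cG)$, and let $U$ be the matrix of $\varphi$ in a basis of $\SGm$ over $k[[u]]$. By definition, $\cH$ is the subgroup of $\mathbb{G}_a^r$ given by
\[
(X_1^p,\ldots,X_r^p)-(X_1,\ldots,X_r)U=0.
\]
Thus $\cH_i(R)=\Hom_{\SG,\varphi}(\SGm,\up^iR)$, and the first isomorphism is the case $n=1$ of Theorem \ref{main}.

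A change of basis of $R\otimes_\SG\SGm$ transforms the coordinates and the equations by matrices in $GL_r(R)$. It therefore preserves the affinoid over $\Frac(R)$ which defines $\cH^j(R)$. So this subgroup depends only on the $\varphi$-module $R\otimes_\SG\SGm$. By Lemma \ref{BC}, we may enlarge $K$ and assume that $\cG(\okbar)=\cG(\okey)$.

A subspace of an $\bF_p$-vector space is the intersection of the hyperplanes containing it. Let $V\subseteq\cG(\okbar)$ be a hyperplane, let $\bar\cG$ be the quotient of $\cG$ by the schematic closure of $V$, and put $\bar\cH=\cH(\SGm^*(\bar\cG))$. By exactness, $\SGm^*(\bar\cG)$ is a direct summand of the $k[[u]]$-module $\SGm$, so the equations above show that $\cH\to\bar\cH$ is flat and surjective. Its kernel on $R$-valued points is $\varepsilon_\cG(V)$. Hence
\[
\cG^j(\okbar)\subseteq V\iff\bar\cG^j(\okbar)=0,\qquad
\cH^j(R)\subseteq\varepsilon_\cG(V)\iff\bar\cH^j(R)=0.
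\]
We may thus assume that $\cG$ has order $p$.

Each of $\cG$ and $\cH$ is now given by an equation $X^p-aX=0$, with identity $X=0$; for $\cG$ this is the Oort-Tate classification \cite{OT}. Write $v$ for $v_p$ or $v_R$. The non-zero roots, and the differences of distinct roots, have valuation $c=v(a)/(p-1)$. By the assertion on lower ramification, $c$ is the same for both groups. The locus $v(X^p-aX)\geq j$ is one disc if $j\leq pc$. Otherwise it is a union of $p$ disjoint discs, each containing one root. So both upper filtrations jump at $pc$.
\end{proof}

\section{Application to canonical subgroups}\label{Can}

We prove Theorem \ref{canlow}, using only Lemma \ref{bound} from the preceding sections. Let $\cG$ be as in the theorem. The construction of canonical subgroups (\cite[Theorem 1.1]{Ha_can} and \cite[Theorem 1.1]{Ha_Z}, with their proofs) provides the following.
\begin{enumerate}
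\item[(i)] The finite flat subgroup $\cC_1\subseteq\cG[p]$ reduces to the Frobenius kernel modulo an element $b\in\okey$ of valuation $1-w$, and $\deg(\cG[p]/\cC_1)=w$. The degree is the valuation of the Fitting ideal of the module of invariant differentials.
\item[(ii)] For $n\geq2$, the group $\cG'=p^{-(n-1)}\cC_1/\cC_1$ is a truncated Barsotti-Tate group of level $n-1$ and Hodge height $pw$, with the same height and dimension as $\cG$. Its canonical subgroup of level $n-1$ is $\cC_n/\cC_1$.
\end{enumerate}

For a point $g$ of a finite flat group scheme, let $v(g)$ be the minimum of $v_p(f(g))$ as $f$ runs over the augmentation ideal. Then $g$ is in the $i$-th lower ramification subgroup if and only if $v(g)\geq i$, and closed immersions preserve $v(g)$. Let $q:\cG\to\cG/\cC_1$ be the quotient map. The forward implication of the next lemma is used in \cite[proof of Lemma 4.4]{Ha}; see also \cite[Section III.2]{Sch} for a related use of the Frobenius congruence.

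\begin{lem}\label{Frob}
Let $0<i\leq(1-w)/(p-1)$ and $g\in\cG(\okbar)$. Then $v(g)\geq i$ if and only if $v(q(g))\geq pi$.
\end{lem}
\begin{proof}
Write the affine algebra of $\cG$ as $A=\okey\oplus I$, where $I$ is the augmentation ideal. The ideal $I'$ of $\cC_1$ is generated by the pull-back of the augmentation ideal of $\cG/\cC_1$. Let $I^{(p)}$ be the ideal generated by the $p$-th powers of elements of $I$. By (i), we have $I'+bA=I^{(p)}+bA$. Intersecting with $I$ gives $I'+bI=I^{(p)}+bI$, and evaluating at $g$ gives
\[
\min\{v(q(g)),\ 1-w+v(g)\}=\min\{pv(g),\ 1-w+v(g)\}.
\]
If $v(g)\geq i$, the right-hand side is at least $pi$, and hence so is $v(q(g))$. If $v(g)<i$, then $pv(g)<1-w+v(g)$, and so $v(q(g))=pv(g)<pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{canlow}]
The assumption on $w$ gives $i'_n<i_n\leq(1-w)/(p-1)$. We argue by induction on $n$, putting $\cG'=0$ if $n=1$. For $n\geq2$, the group $\cG'$ satisfies the hypothesis of the theorem by (ii), and its two indices are $pi_n$ and $pi'_n$. So in all cases
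\[
\cG'_{pi_n}=\cG'_{pi'_n}=\cC_n/\cC_1.
\]
By Lemma \ref{Frob}, each of $\cG_{i_n}(\okbar)$ and $\cG_{i'_n}(\okbar)$ meets $(p^{-(n-1)}\cC_1)(\okbar)$ exactly in $\cC_n(\okbar)$. It remains to show that $g'=q(p^{n-1}g)$ vanishes for every $g\in\cG_{i'_n}(\okbar)$.

Lemmas \ref{Frob} and \ref{bound} give $v(g')\geq p^ni'_n=1/(p-1)$. Suppose that $g'\neq0$. Over a finite extension of $K$, it generates a closed subgroup of $\cG[p]/\cC_1$ of order $p$, with an Oort-Tate equation $X^p-aX=0$. This subgroup has degree $v_p(a)$. A closed immersion is surjective on invariant differentials, so $v_p(a)\leq w<1$ by (i). Then $v(g')=v_p(a)/(p-1)<1/(p-1)$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
A. Abbes and A. Mokrane: \emph{Sous-groupes canoniques et cycles \'evanescents $p$-adiques pour les vari\'et\'es ab\'eliennes}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 99} (2004), 117--162.

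\bibitem{BO}
P. Berthelot and A. Ogus: \emph{Notes on crystalline cohomology}, Princeton University Press, 1978.

\bibitem{deJM}
A. J. de Jong and W. Messing: \emph{Crystalline Dieudonn\'e theory over excellent schemes}, Bull. Soc. Math. France {\bf 127} (1999), 333--348.

\bibitem{Ha_ramcorr}
S. Hattori: \emph{Ramification correspondence of finite flat group schemes over equal and mixed characteristic local fields}, J. Number Theory {\bf 132} (2012), 2084--2102.

\bibitem{Ha_can}
S. Hattori: \emph{Canonical subgroups via Breuil-Kisin modules}, Math. Z. {\bf 274} (2013), 933--953.

\bibitem{Ha_Z}
S. Hattori: \emph{Canonical subgroups via Breuil-Kisin modules for $p=2$}, J. Number Theory {\bf 137} (2014), 142--159. Numbering as in arXiv:1109.4212.

\bibitem{Ha}
S. Hattori: \emph{On lower ramification subgroups and canonical subgroups}, Algebra Number Theory {\bf 8} (2014), 303--330. Numbering as in arXiv:1208.5326.

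\bibitem{Kim}
W. Kim: \emph{The classification of $p$-divisible groups over $2$-adic discrete valuation rings}, Math. Res. Lett. {\bf 19} (2012), 121--141.

\bibitem{Ki}
M. Kisin: \emph{Crystalline representations and $F$-crystals}, Algebraic geometry and number theory, Progr. Math. {\bf 253}, Birkh\"auser, 2006, 459--496.

\bibitem{La}
R. G. Larson: \emph{Hopf algebra orders determined by group valuations}, J. Algebra {\bf 38} (1976), 414--452.

\bibitem{Liu}
T. Liu: \emph{Compatibility of Kisin modules for different uniformizers}, J. Reine Angew. Math. {\bf 740} (2018), 1--24. Numbering as in arXiv:1302.1888.

\bibitem{MRT}
A. M\'ezard, M. Romagny and D. Tossici: \emph{Models of group schemes of roots of unity}, Ann. Inst. Fourier {\bf 63} (2013), 1055--1135.

\bibitem{Sch}
P. Scholze: \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. (2) {\bf 182} (2015), 945--1066. Numbering as in arXiv:1306.2070.

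\bibitem{OT}
J. Tate and F. Oort: \emph{Group schemes of prime order}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 3} (1970), 1--21.

\bibitem{Ti}
Y. Tian: \emph{An upper bound on the Abbes-Saito filtration for finite flat group schemes and applications}, Algebra Number Theory {\bf 6} (2012), 231--242. Numbering as in arXiv:1004.4205.

\bibitem{To}
D. Tossici: \emph{Models of $\mu_{p^2,K}$ over a discrete valuation ring}, with an appendix by X. Caruso, J. Algebra {\bf 323} (2010), 1908--1957.

\bibitem{Wi}
J.-P. Wintenberger: \emph{Le corps des normes de certaines extensions infinies de corps locaux; applications}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 16} (1983), 59--89.

\end{thebibliography}
\end{document}
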